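# $q,t$-characters by conjugation: a short proof of Hernandez's existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez proved that, for every Cartan matrix of finite type and every dominant monomial $m$, the completed intersection of the kernels of the deformed screening operators contains a unique element $F_t(m)$ whose only dominant monomial is $m$. We give a short proof that treats all types at once. Each fundamental $q,t$-character is obtained by conjugating its highest monomial by explicit $q$-exponentials. The only outside result used in this proof is the $q$-binomial theorem.

## 1. Introduction

The existence of the elements $F_t(m)$ is the main theorem of [H2] (Theorem 5.11 there). It yields the $t$-deformation of the $q$-characters of Frenkel and Reshetikhin [FR], and the quantum Grothendieck ring, in all finite types.

**Known proofs.**

- Nakajima [Na] proved the simply-laced case using graded quiver varieties.
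- Hernandez [H2] proved the general case algebraically. He develops the $\mathfrak{sl}_2$ theory of segments and computes the fundamental characters of $A_1\times A_1$, $A_2$, $B_2$ and $G_2$ explicitly. He then shows, by induction on the rank, that a deformation of the Frenkel–Mukhin algorithm [FM] never fails. This is still the standard construction (see [FQ, §2]), and it is the simplest general proof I know of.
- Neguț [Ne, Theorem 1.4] recently constructed, uniformly in the type, elements with prescribed highest monomial that satisfy all the rank-one conditions. The existence of $F_t(m)$ follows by triangularity. His construction has a representation-theoretic meaning, but it requires the shuffle realization of the quantum loop algebra and of its simple modules.

**What is new.** We prove directly that the limit

$$\lim_{b\to\infty}\;G_b\cdots G_1\;Y_{k,0}\;G_1^{-1}\cdots G_b^{-1}$$

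satisfies all the screening conditions. Here $G_b=\prod_iG_{i,b}$, and $G_{i,b}$ is the $q$-exponential of an explicit finite sum.

The argument truncates the $i$-th kernel at a spectral parameter $b$. Conjugation by $G_{i,b}$ advances the truncation by one step. For $j\ne i$, the element $G_{j,b}$ belongs to the truncated $i$-th kernel, so conjugation by it preserves that kernel. Each of these facts is a short computation (Lemmas 3 and 4).

There is no induction on the rank, no table of characters, and no algorithm whose consistency must be checked. We use no geometry or representation theory, not even the existence of ordinary $q$-characters. The proof occupies Sections 3–5.

Section 6 is not needed for the theorem. It recovers the morphism $\chi_{q,t}$ of [H2, Theorem 6.2], and it shows that every $F_t(m)$ is a finite sum. Finiteness was left open in [H2]. It was proved in [H3], together with positivity for standard modules, case by case and with a computer in type $F_4$. We do not address positivity.

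**Sources of the ideas.** Truncations, and sweeps along one node of the Dynkin diagram at a time, come from the cluster algorithm of Hernandez and Leclerc [HL], quantized in [B] and [FHOO]. Those papers compute characters whose existence is already known, whereas here the sweeps prove existence. The description of quantum mutation as conjugation by a $q$-exponential is due to Fock and Goncharov [FG]. Section 3 adapts standard triangularity arguments from [FM] and [H2], with complete proofs.

## 2. Setting and statement

### The quantum torus

Let $C$ be a Cartan matrix of finite type, indexed by $I=\{1,\dots,n\}$. Let $r_i$ be positive integers with $r_iC_{ij}=r_jC_{ji}$, normalized so that $r_i=1$ for the short roots of each non-simply-laced component. Write $i\sim j$ if $C_{ij}<0$, and put

$$h_i=2r_i,\qquad d_{ij}=\min(r_i,r_j),\qquad \Lambda=\mathbb Z[t^{\pm1}],\qquad p=t^2.$$

If $i\sim j$, then $C_{ji}=-r_i/d_{ij}$, and $d_{ij}=1$ whenever $C_{ji}<-1$. In particular, $2d_{ij}$ divides both $h_i$ and $h_j$.

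Define $C_{ii}(z)=z^{r_i}+z^{-r_i}$ and $C_{ij}(z)=(z^{C_{ij}}-z^{-C_{ij}})/(z-z^{-1})$ for $i\neq j$. Let $\tilde C(z)$ be the inverse matrix, expanded in powers of $z^{-1}$. The quantum torus $\mathcal Y_t$ is the $\Lambda$-algebra with generators $Y_{i,l}^{\pm1}$ $(i\in I,\ l\in\mathbb Z)$ and relations $Y_{i,l}Y_{j,k}=t^{\gamma}Y_{j,k}Y_{i,l}$, where $\gamma$ is the constant term of

$$(z^{r_j}-z^{-r_j})\,\tilde C_{ji}(z)\,(z^{l-k}-z^{k-l}).$$

In particular, $Y_{i,l}$ and $Y_{j,l}$ commute.

A *monomial* is a product $m=\prod Y_{i,l}^{u_{i,l}(m)}$, written in order of increasing $l$. The monomials form a $\Lambda$-basis of $\mathcal Y_t$. We call $m$ *$i$-dominant* if $u_{i,l}(m)\ge0$ for all $l$, and *dominant* if this holds for all $i$. We call $m$ *$i$-free* if $u_{i,l}(m)=0$ for all $l$. The same language applies to monomials multiplied by a power of $t$, and $\doteq$ denotes equality up to a power of $t$.

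The element $A_{i,l}$ is the monomial in which the exponent of $Y_{j,l+s}$ is the coefficient of $z^s$ in $C_{ji}(z)$, multiplied by a power of $t$ independent of $l$. In [H2] this power is fixed by normal ordering; its value plays no role here. Put

$$x_{i,b}=tA_{i,b-r_i}^{-1}.$$

We use two formulas:

$$x_{i,b}\doteq Y_{i,b-h_i}^{-1}\,Y_{i,b}^{-1}\ \prod_{j\sim i}\ \prod_{\substack{b-h_i<l<b\\ l\equiv b+d_{ij}\ (\mathrm{mod}\ 2d_{ij})}}Y_{j,l},\tag{1}$$

$$x_{i,b}\,m=p^{\,u_{i,b-h_i}(m)-u_{i,b}(m)}\;m\,x_{i,b}\qquad\text{for every monomial }m.\tag{2}$$

Formula (1) rewrites the definition. For (2), the identity $\tilde C(z)C(z)=1$ gives $A_{i,l}Y_{j,k}=t^\beta Y_{j,k}A_{i,l}$, where $\beta$ is the constant term of $\delta_{ij}(z^{r_i}-z^{-r_i})(z^{l-k}-z^{k-l})$. Thus $\beta=2\delta_{ij}(\delta_{k,l+r_i}-\delta_{k,l-r_i})$.

Our sign of $\gamma$ is chosen so that $\beta$ agrees with [H2, §3.3]. With the opposite sign, everything below holds with $p=t^{-2}$.

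### Completion

Give $Y_{i,l}$ the fundamental weight $\omega_i$, so that $x_{i,b}$ has weight $-\alpha_i$. Let $\rho^\vee$ be the half-sum of the positive coroots, and set

$$\deg m=-\langle\operatorname{wt}m,\rho^\vee\rangle\in\tfrac12\mathbb Z.$$

Then $\deg x_{i,b}=1$, and dominant monomials have degree at most $0$. We say that $M$ is *lower* than $m$ if $M\doteq my$ for a nonempty product $y$ of elements $x_{i,b}$.

Let $\widehat{\mathcal Y}$ be the algebra of series $f=\sum_M f_MM$ over $\mathbb Q(t)$ that have finitely many terms of degree less than $N$, for each $N$. It is complete for the filtration by the subspaces $\widehat{\mathcal Y}_{\ge N}$ of series with all terms of degree at least $N$. The *leading monomials* of a nonzero series are its monomials of least degree.

### The screening conditions

Put

$$X_{i,l}=Y_{i,l}(1+x_{i,l+h_i})=Y_{i,l}(1+tA_{i,l+r_i}^{-1}).$$

Let $K_{i,t}$ be the $\Lambda$-algebra generated by the $X_{i,l}$ $(l\in\mathbb Z)$ and the $i$-free monomials. It is the kernel of the $i$-th deformed screening operator [H1], although we will not need this. Let $\widehat K_i$ be the closure of its $\mathbb Q(t)$-span in $\widehat{\mathcal Y}$, and let

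$$\widehat K=\bigcap_{i\in I}\widehat K_i .$$

This is a closed subalgebra of $\widehat{\mathcal Y}$.

For an $i$-dominant monomial $m$, let $E_i(m)$ be obtained from $m$ by replacing every $Y_{i,l}$ by $X_{i,l}$. It equals $m$ plus a $\Lambda$-combination of lower monomials. Write $m\to M$ if, for some $i$, the monomial $m$ is $i$-dominant and $M\ne m$ occurs in $E_i(m)$. Let $D(m)$ consist of $m$ and all monomials reachable from $m$ by arrows.

**Theorem.** *Let $m$ be a dominant monomial. There is a unique $F_t(m)\in\widehat K$ in which $m$ has coefficient $1$ and no other dominant monomial occurs. Its coefficients lie in $\Lambda$ and its monomials lie in $D(m)$. For each $i$, it is a convergent sum $\sum c_ME_i(M)$ with $c_M\in\Lambda$, taken over the $i$-dominant $M\in D(m)$.*

This contains the full statement of [H2, Theorem 5.11], which asserts existence and uniqueness in $\mathfrak K_t^\infty\cap\tilde D_m$. We recall those spaces from [H2, §5.2].

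- One has $\mathfrak K_t^\infty=\bigcap_i\mathfrak K_{i,t}^\infty$. Here $\mathfrak K_{i,t}^\infty$ consists of the convergent sums $\sum c_ME_i(M)$ over $\Lambda$ in which each $M$ is equal to or lower than one of finitely many given monomials. Hence $F_t(m)\in\mathfrak K_t^\infty\subset\widehat K$.
- The space $\tilde D_m$ consists of the series over $\Lambda$ supported on a set $D_m$. That set contains every monomial reachable from $m$ by a succession of chains of the following kind. A chain starts at an $i$-dominant monomial $M$, multiplies by one $A_{i,l}^{-1}$ at each step, and stays among the monomials of the commutative product $M\prod_l(1+A_{i,l+r_i}^{-1})^{u_{i,l}(M)}$. Each of our arrows can be refined to such a chain, so $D(m)\subset D_m$.

## 3. Triangularity

We use the following evident principle.

**Elimination.** Let $V\subset\widehat{\mathcal Y}$ be a subspace. Suppose that, for each leading monomial $m$ of an element of $V$, we are given $e_m\in V$ equal to $m$ plus terms of higher degree. Then every $f\in V$ is a convergent sum $\sum c_me_m$. To see this, cancel the leading monomials of $f$ and repeat.

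For $b\in\mathbb Z\cup\{\infty\}$, define the truncated generators

$$X^b_{i,l}=\begin{cases}X_{i,l}&\text{if }l+h_i\le b,\\ Y_{i,l}&\text{otherwise.}\end{cases}$$

When $i$ is fixed in a proof, we omit it from $Y_{i,l}$, $X_{i,l}$, $x_{i,l}$, $u_{i,l}$ and $h_i$.

**Lemma 1.** *Fix $i$ and $b$. In the closed subalgebra generated by the $X_{i,l}^b$ $(l\in\mathbb Z)$ and the $i$-free monomials, all leading monomials are $i$-dominant.*

*Proof.* By (2), each $X_l^b$ commutes with each $i$-free monomial up to a power of $t$. Let $l<k$ and $Y_lY_k=t^\gamma Y_kY_l$. Write $X_l^b=Y_l(1+x)$ and $X^b_k=Y_k(1+x')$, where $x\in\{0,x_{l+h}\}$ and $x'\in\{0,x_{k+h}\}$.

By (2), $x'$ commutes with $Y_l$. If $k\ne l+h$, then $x$ commutes with $Y_k$ and with $x'$, so $X^b_lX^b_k=t^\gamma X^b_kX^b_l$. If $k=l+h$, then $xY_k=p^{-1}Y_kx$ and $x'x=p^{-1}xx'$, so

$$X^b_lX^b_k-t^\gamma X^b_kX^b_l=Y_lY_k\big[(1+p^{-1}x)(1+x')-(1+x')(1+x)\big]=(p^{-1}-1)\,Y_lY_kx .$$

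By (1), this is a multiple of an $i$-free monomial.

Thus any word in the generators can be reordered, modulo words with fewer letters $X_l^b$. The algebra they generate is therefore spanned by the elements obtained from $i$-dominant monomials $m$ by substituting $X_l^b$ for $Y_l$. Each such element is $m$ plus terms of higher degree. This proves the assertion for that algebra, and passing to the closure creates no new leading monomials. ∎

By Lemma 1 with $b=\infty$ and elimination, every $f\in\widehat K_i$ has a convergent expansion

$$f=\sum_{m\ i\text{-dominant}}c_mE_i(m).\tag{3}$$

Put $c_M=0$ if $M$ is not $i$-dominant. Comparing coefficients gives $f_M-c_M\in\sum_{m\to M}\Lambda c_m$. All $f_M$ and $c_M$ vanish in sufficiently low degree, so induction on the degree gives

$$f_M-c_M\ \in\sum_{m\ne M,\ M\in D(m)}\Lambda f_m .\tag{4}$$

**Lemma 2.** *If $f\in\widehat K$, then each $f_M$ is a $\Lambda$-linear combination of the coefficients $f_m$ with $m$ dominant and $M\in D(m)$.*

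*Proof.* This is trivial if $M$ is dominant. Otherwise choose $i$ such that $M$ is not $i$-dominant. Then $c_M=0$ in (4), and we conclude by induction on the degree. ∎

## 4. The construction

For $z\in\widehat{\mathcal Y}_{\ge1}$, let

$$e(z)=\sum_{k\ge0}\frac{z^k}{(p-1)(p^2-1)\cdots(p^k-1)}.$$

Then

$$e(pz)=(1+z)\,e(z),\qquad\qquad e(x+y)=e(x)\,e(y)\quad\text{if }yx=pxy.\tag{5}$$

The first identity follows by comparing coefficients. The second is Schützenberger's form [S] of the $q$-binomial theorem $(x+y)^k=\sum_a\binom ka_px^ay^{k-a}$.

For $i\in I$ and $b\ge1$, define

$$U_{i,b}=\sum_{\substack{0\le a<b\\ a\equiv b\ (\mathrm{mod}\ h_i)}}x_{i,b}\,x_{i,b-h_i}\cdots x_{i,a+h_i},\qquad G_{i,b}=e(U_{i,b}),\qquad G_b=G_{1,b}\cdots G_{n,b}.$$

For $b\ge0$, let $R_i^b$ be the closed $\mathbb Q(t)$-subalgebra generated by the $i$-free monomials and the $X^b_{i,l}$ with $0\le l\le b$. This is our truncated $i$-th kernel.

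**Lemma 3.** *For $b\geq 1$, we have $G_{i,b}\,R_i^{b-1}\,G_{i,b}^{-1}\subset R_i^b$.*

*Proof.* Write $U=U_{i,b}=\sum_as_a$, where $s_a=x_bx_{b-h}\cdots x_{a+h}$. The exponents in (2) telescope to give

$$s_a\,m=p^{\,u_a(m)-u_b(m)}\,m\,s_a.\tag{6}$$

In particular, $U$ commutes with all $i$-free monomials. It remains to show that conjugation by $e(U)$ sends $X_l^{b-1}$ to $X_l^b$ for $0\le l<b$.

*Case $l\not\equiv b\pmod h$.* Here $X_l^{b-1}=X_l^b$, and $U$ commutes with both $Y_l$ and $x_{l+h}$.

*Case $l\equiv b \pmod h$ and $l<b-h$.* Here $X_l^{b-1}=X_l^b=Y_l+Y_lx_{l+h}$. The second term is $Y_{l+h}^{-1}$ times an $i$-free monomial. By (6), only $s_l$ fails to commute with the first term, and only $s_{l+h}$ fails to commute with the second. We get

$$[U,Y_l]=(p-1)\,Y_ls_l,\qquad [U,Y_lx_{l+h}]=(1-p)\,s_{l+h}Y_lx_{l+h}=(1-p)\,Y_ls_l.$$

So $U$ commutes with $X_l$.

*Case $l=b-h$.* Here $X_l^{b-1}=Y_l$ and $X_l^b=X_l$. Write $U=x+y$ with $x=s_l=x_b$. By (6),

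$$yx=pxy,\qquad yY_l=Y_ly,\qquad xY_l=pY_lx.$$

Hence (5) gives

$$e(U)\,Y_l\,e(U)^{-1}=e(x)\,Y_l\,e(x)^{-1}=Y_l\,e(px)\,e(x)^{-1}=Y_l(1+x)=X_l.\qquad∎$$

**Lemma 4.** *If $j\ne i$, $b\geq 1$ and $c\in\{b-1,b\}$, then $G_{j,b}^{\pm1}\in R_i^c$.*

*Proof.* For $l\ge0$, let $P_l=Y_lY_{l+h}Y_{l+2h}\cdots$, where only indices at most $c$ are included. We claim that $P_l\in R_i^c$. If $l+h>c$, then $P_l$ is $1$ or a generator. Otherwise $X_l$ is a generator, and

$$P_l=X_l\,P_{l+h}-(Y_l\,x_{l+h}\,Y_{l+h})\,P_{l+2h}.$$

The factor in parentheses is $i$-free, so the claim follows by descending induction on $l$.

Now consider a summand $s=x_{j,b}\cdots x_{j,a+h_j}$ of $U_{j,b}$. If $j\not\sim i$, it is $i$-free. If $j\sim i$, then by (1) it is an $i$-free monomial times $\prod_{l\in L}Y_{i,l}$, where

$$L=\{\,l:\ a<l<b,\ \ l\equiv b+d_{ij}\ (\mathrm{mod}\ 2d_{ij})\,\}\subset[0,c].$$

If $l\in L$ and $l+h_i\le c$, then $l+h_i\in L$. Indeed, $2d_{ij}$ divides $h_i$, and the congruence excludes $l+h_i=b$. Hence $\prod_{l\in L}Y_{i,l}$ is, up to a power of $t$, a product of elements $P_l$, one for each class modulo $h_i$ that meets $L$.

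So $s\in R_i^c$, and therefore $U_{j,b}\in R_i^c$. Both $G_{j,b}$ and its inverse are power series in $U_{j,b}$, and $R_i^c$ is closed. ∎

**Proposition 5.** *Fix $k\in I$. Put $g_0=Y_{k,0}$ and $g_b=G_b\,g_{b-1}\,G_b^{-1}$ for $b\geq 1$. Then $T_{k,0}=\lim_{b\to\infty}g_b$ exists and belongs to $\widehat K$. It equals $Y_{k,0}$ plus a series of lower monomials.*

*Proof. Convergence.* Modulo $\widehat{\mathcal Y}_{\ge N}$, the element $G_b$ is a polynomial in the $x_{j,c}$ with $c\ge b-Nh_j$. By (2), these commute with any given monomial once $b$ is large. Hence $[G_b,g]\to0$ for every finite sum $g$.

We show by induction on $N$ that $g_b$ is eventually constant modulo $\widehat{\mathcal Y}_{\ge N}$. This is clear for $N\le\deg Y_{k,0}$. Suppose that $g_b\equiv g$ modulo $\widehat{\mathcal Y}_{\ge N}$ for all large $b$, with $g$ a finite sum. Since $G_b\in1+\widehat{\mathcal Y}_{\ge1}$, for large $b$ we have

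$$g_b-g_{b-1}=[G_b,g_{b-1}]\,G_b^{-1}\equiv[G_b,g]\,G_b^{-1}\equiv0\pmod{\widehat{\mathcal Y}_{\ge N+1}}.$$

So the limit exists. Each $g_b$ is $Y_{k,0}$ plus lower monomials, and hence so is the limit.

*Membership.* Fix $i$. By Lemma 4, conjugation by $G_{j,b}$ with $j\ne i$ preserves both $R_i^{b-1}$ and $R_i^b$. Together with Lemma 3, this gives $G_bR_i^{b-1}G_b^{-1}\subset R_i^b$. Since $Y_{k,0}\in R_i^0$, we obtain $g_b\in R_i^b$ for all $b$.

Let $V$ be the space of limits of convergent sequences $(v_b)$ with $v_b\in R_i^b$ for all large $b$. A leading monomial $m$ of such a limit is a leading monomial of $v_b$ for large $b$. So $m$ is $i$-dominant by Lemma 1, and it involves no $Y_{i,l}$ with $l<0$. Therefore $E_i(m)\in R_i^b$ for all large $b$, and so $E_i(m)\in V$. Elimination gives $V\subset\widehat K_i$. In particular, $T_{k,0}\in\widehat K_i$. ∎

For example, in type $A_2$ with $k=1$ one finds $g_1=Y_{1,0}$, then $g_2=Y_{1,0}(1+x_{1,2})$, and $g_b=Y_{1,0}(1+x_{1,2}+x_{1,2}x_{2,3})$ for all $b\ge3$.

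## 5. Proof of the Theorem

The shift $Y_{j,l}\mapsto Y_{j,l+1}$ is an automorphism that preserves $\widehat K$. Shifting $T_{k,0}$ gives elements $T_{k,l}\in\widehat K$ for all $l\in\mathbb Z$. For a dominant monomial $m$, let $E_t(m)\in\widehat K$ be obtained from $m$ by replacing every $Y_{k,l}$ by $T_{k,l}$. It equals $m$ plus lower monomials.

Starting from $E_t(m)$, cancel the dominant monomials $m'\ne m$ in order of increasing degree, by subtracting multiples of $E_t(m')$. This takes finitely many steps, because dominant monomials have degree at most $0$. The result is an element $F_t(m)\in\widehat K$ whose only dominant monomial is $m$, with coefficient $1$.

By Lemma 2, such an element is unique, its coefficients lie in $\Lambda$, and they vanish outside $D(m)$. By (4), the coefficients $c_M$ of each of its expansions (3) also lie in $\Lambda$ and vanish outside $D(m)$. ∎

## 6. Complements

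### Finiteness

The next argument is modelled on the classical proof that an integrable highest weight module of finite type is finite-dimensional.

**Proposition 6.** *Every $f\in\widehat K$ has finitely many monomials, and each of its expansions (3) is finite. Consequently*

$$\mathfrak K_t^\infty=\bigcap_{i\in I}K_{i,t}=\bigoplus_{m\ \mathrm{dominant}}\Lambda\,F_t(m).$$

*Proof.* Let $\Omega$ be the set of weights of the monomials of $f$. Fix $i$ and consider the expansion (3). We have

$$c_m\ne0\ \Longrightarrow\ \operatorname{wt}m\in\Omega-\mathbb Z_{\ge0}\,\alpha_i.\tag{7}$$

To see this, choose $m'$ of least degree with $c_{m'}\ne0$ and $\operatorname{wt}m'\in\operatorname{wt}m+\mathbb Z_{\ge0}\alpha_i$. Then $f_{m'}=c_{m'}\ne0$.

The weights occurring in $E_i(m)$ lie in the set of $\operatorname{wt}m-a\alpha_i$ with $0\le a\le\langle\operatorname{wt}m,\alpha_i^\vee\rangle$. This set is stable under the simple reflection $\sigma_i$. So (7) gives

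$$\sigma_i\Omega\subset\Omega-\mathbb Z_{\ge0}\,\alpha_i .$$

Thus, if a coweight $\xi$ is bounded above on $\Omega$ and $\langle\alpha_i,\xi\rangle>0$, then $\sigma_i\xi$ is also bounded above on $\Omega$. The coweight $\rho^\vee$ is bounded above on $\Omega$ by the definition of $\widehat{\mathcal Y}$. Following a reduced word for the longest element of the Weyl group, we find that $-\rho^\vee$ is bounded above as well. So the degrees occurring in $f$ are bounded, and $f$ is a finite sum.

If $c_m\ne0$, then by (7) we have $\operatorname{wt}m=\mu-a\alpha_i$ with $\mu\in\Omega$ and $a\geq 0$. Since $m$ is $i$-dominant, $2a\le\langle\mu,\alpha_i^\vee\rangle$. So the degrees in (3) are bounded, and (3) is finite.

The proof of Lemma 1 shows that the $E_i(m)$ span $K_{i,t}$ over $\Lambda$, which gives the first equality. The second follows from the Theorem and Lemma 2. ∎

### The morphism of $q,t$-characters

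Let $\mathrm{Rep}_t=\Lambda[V_{i,l}]_{i\in I,\,l\in\mathbb Z}$ be the polynomial ring on the classes of the fundamental modules with spectral parameters $q^l$. For a dominant monomial $m$, put $V(m)=\prod V_{i,l}^{u_{i,l}(m)}$.

**Corollary 7.** *There is a unique $\Lambda$-linear map $\chi_{q,t}:\mathrm{Rep}_t\to\mathfrak K_t^\infty$ such that:*

1. *$\chi_{q,t}(V(m))$ equals $m$ plus lower monomials;*
2. *$\chi_{q,t}(V(m)V(m'))=\chi_{q,t}(V(m))\,\chi_{q,t}(V(m'))$ whenever $l\le l'$ for all $Y_{i,l}$ occurring in $m$ and all $Y_{j,l'}$ occurring in $m'$.*

*It is bijective, it sends $V(m)$ to $E_t(m)$, and it specializes to $\chi_q$ at $t=1$.*

*Proof.* By (1), a nonempty product of elements $x_{j,b}$ has a negative exponent at the largest index $b$ involved, and another at the smallest index $b-h_j$. (This is the right-negativity argument of [FM], used on both sides.) A single variable cannot cancel both, so no monomial lower than $Y_{i,l}$ is dominant.

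Hence $T_{i,l}=F_t(Y_{i,l})$, and all $E_t(m)$ lie in the algebra $\bigcap_iK_{i,t}=\mathfrak K_t^\infty$. Property 1 forces $\chi_{q,t}(V_{i,l})=T_{i,l}$. Property 2 then forces $\chi_{q,t}(V(m))=E_t(m)$.

Conversely, this map has property 1. The elements $T_{i,l}$ and $T_{j,l}$ commute, because they are limits of simultaneous conjugates of the commuting elements $Y_{i,l}$ and $Y_{j,l}$. This gives property 2.

The $E_t(m)$ are linearly independent, since their leading monomials are distinct. They have coefficients in $\Lambda$, so the cancellation in Section 5 expresses each $F_t(m)$ as a $\Lambda$-combination of them. By Proposition 6, $\chi_{q,t}$ is bijective.

The last assertion concerns representations, and for it we quote two results of Frenkel and Mukhin [FM]. First, $\chi_q(V_{i,l})$ equals $Y_{i,l}$ plus lower monomials. Second, it belongs to the commutative ring $K_{j,t}|_{t=1}$ for every $j$. The element $T_{i,l}|_{t=1}$ has the same two properties, so the difference of the two has no dominant monomial. But $K_{j,t}|_{t=1}$ is spanned by the $E_j(m)|_{t=1}$, so any leading monomial of the difference would be $j$-dominant for every $j$. The difference is therefore zero. Since $\chi_q$ is a ring homomorphism [FR], we conclude that $E_t(m)|_{t=1}=\chi_q(V(m))$. ∎
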